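# A short proof of the nodal opening theorem for perturbed rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Gupta and Marzuola proved that when one side of a long rectangle is perturbed by an amount $\eta$, the nodal cross of the $(2,2)$ Dirichlet mode opens into two curves at distance comparable to $\sqrt\eta$. They also bounded the position and slope of these curves, uniformly in the length of the rectangle. We give a short proof of both of their main theorems. One barrier argument controls the eigenfunction, and one division reduces its nodal set to an equation $XY=E$ with $E$ small in $C^1$. The proof needs less boundary regularity and gives the asymptotic size of the gap.

## 1. Introduction

### Setting

Let $N\ge1$ and $\eta>0$. Let $\phi\in C^3[0,1]$ satisfy $-1\le\phi\le0$ and $|\phi^{(j)}|\le1$ for $j=1,2,3$. Put
$$\Omega=\{(x,y):0<y<1,\ \eta\phi(y)<x<N\},$$
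$$\theta=\pi\sqrt{3N^2+4},\qquad I=\int_0^1\phi(y)\sin(\pi y)\sin(2\pi y)\,dy .$$
We fix $\delta>0$ and assume
$$|\sin\theta|\ge\delta,\qquad |I|\ge\delta. \tag{H}$$

By the first condition, the eigenvalue of $\sin(2\pi x/N)\sin(2\pi y)$ on $(0,N)\times(0,1)$ is simple. Let $\mu$ be the Dirichlet eigenvalue of $\Omega$ with the same index, and let $v$ be a corresponding real eigenfunction. Its *nodal set* $Z$ is the closure of $\{v=0\}\cap\Omega$. We write
$$X=x-\tfrac N2,\qquad Y=y-\tfrac12,\qquad S=1+N\left|\sin\tfrac{2\pi x}{N}\right| .$$

### Known results

Beck, Gupta and Marzuola [2, Theorems 1.3 and 1.5] proved the following for large $N$ and small $\eta$. They assume in addition that $\phi\in C^5$, with five derivatives bounded by $1$, and that $\phi(0)=\phi(1)=0$.

1. $Z$ consists of two curves at distance comparable to $\sqrt\eta$, and it divides $\Omega$ into three components.
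2. $Z$ misses a diagonal strip through the centre $(N/2,1/2)$, of width comparable to $\sqrt\eta$. Over this diagonal, the two curves are smooth graphs of bounded slope.
3. On $Z$, one has $|XY|\le C\eta$ if $|X|\le\frac1{10}$, and $|Y|\le C\eta/S$ otherwise.
4. Outside a central disc of radius comparable to $\sqrt\eta$, $Z$ consists of graphs $x=g(y)$ and $y=h(x)$. Here $|g'|\le C\eta/Y^2$. Also $|h'|\le C\eta/X^2$ if $|X|<\frac1{10}$, and $|h'|\le C\eta/S$ otherwise.
5. $Z$ meets $\partial\Omega$ at exactly four points, orthogonally.

Their constants depend on lower bounds for $|I|$ and for $\kappa=\min_k|3N^2+4-k^2|/N^2$. Taking $k$ to be the integer nearest to $\theta/\pi$ gives $\kappa\le3|\sin\theta|/N$. So their hypotheses imply (H), with $\delta$ depending only on those lower bounds.

To our knowledge, the proof in [2] is the only previous one. Lyons [5] adapted its method to the resonant case $\sin\theta=0$. The qualitative instability of nodal crossings goes back to Uhlenbeck [8]; see Payne and Zhao [7] for the generic behaviour at the boundary. The local hyperbola model of an avoided crossing appears in [6].

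### The result

**Theorem.** *For each $\delta>0$ there are $\eta_0,N_0,C>0$ such that the following holds whenever $0<\eta<\eta_0$, $N>N_0$ and* (H) *is satisfied. All implied constants depend only on $\delta$.*

*The eigenvalue $\mu$ is simple. There is a number*
$$\beta=\frac{I}{2\pi\cos(\theta/2)}+O(\eta+e^{-N}),\qquad C^{-1}\le|\beta|\le C, \tag{1}$$
*with the properties below, where $\sigma=\operatorname{sgn}\beta$ and*
$$s=\frac{X+\sigma Y}{\sqrt2},\qquad t=\frac{X-\sigma Y}{\sqrt2}.$$

**(a)** *$Z$ is the union of two disjoint $C^1$ graphs $s=\gamma_\pm(t)$, smooth inside $\Omega$. Each is defined on a compact interval with $0$ in its interior, and*
$$\gamma_\pm(t)=\pm\sqrt{t^2+2|\beta|\eta}+O(\eta),\qquad|\gamma_\pm'|\le1+C\sqrt\eta .$$

**(b)** *The distance between the two graphs is $\sqrt{8|\beta|\eta}+O(\eta)$. They miss the strip $|s|\le\sqrt{|\beta|\eta}$, and they divide $\Omega$ into three components.*

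**(c)** *On $Z$ we have $|XY|\le C\eta(1+|X|)/S$.*

**(d)** *Cutting $Z$ at $t=0$ gives two graphs $y=h(x)$ and two graphs $x=g(y)$, with*
$$|h'|\le\frac{C\eta\,(1+|X|)^2}{X^2S},\qquad |g'|\le\frac{C\eta}{Y^2}.$$

**(e)** *$Z$ meets $\partial\Omega$ at exactly four points, one in the interior of each side, and it does so orthogonally.*

Statements 1 and 2 follow from (a) and (b). Statements 3 and 4 follow from (c) and (d), because $S\ge1$ and because $1+|X|\le11|X|$ when $|X|\ge\frac1{10}$. Statement 5 is (e).

### What is new

The main contribution is the proof, which makes two simplifications.

*Estimating the eigenfunction.* In [2], the Fourier coefficients of $v(0,\cdot)$ are estimated by a Hadamard variation, boundary gradient estimates, and a splitting into low and high frequencies. Here one barrier, of size $O(\eta)$ on the line $x=0$, gives both the a priori bound and the first variation (Lemma 1).

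*Describing the nodal set.* In [2], there is a Taylor and conic-section analysis in a disc of radius $\eta^{2/5}$, followed by separate arguments along the arms and third-order expansions at the boundary, with rotated coordinates on the left side. Here we divide $v$ by an explicit function that vanishes on $\partial\Omega$. A single $C^1$ estimate for the quotient (Lemma 2) then handles the centre, the arms and the boundary together.

The weaker assumptions on $\phi$, the global hyperbola approximation in (a), and the asymptotic formula in (b) come at no extra cost.

We keep several ideas from earlier work. The partial Fourier expansion comes from [4, 1, 2], and comparison functions near the curved side also appear in [1, 2]. As in [2], we locate $\mu$ by domain monotonicity and exclude zeros near the corners by narrowness. The derivation of orthogonality from the quadratic Taylor term is classical; see for example [7].

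## 2. Two standard tools

From now on, $c,C>0$ depend only on $\delta$, and $\eta$ is small in terms of $\delta$ alone. The $C^k$ norms are supremum norms. Since $\Omega$ is a Lipschitz domain, $v\in C^\infty(\Omega)\cap C(\overline\Omega)$. By domain monotonicity, $0<\mu\le8\pi^2<80$.

**Maximum principle.** *Let $D$ be a bounded connected open set contained in a strip of width $\frac14$. Let $w\in C^2(D)\cap C(\overline D)$ satisfy $(\Delta+\mu)w\le0$ in $D$ and $w\ge0$ on $\partial D$. Then $w>0$ in $D$ or $w\equiv0$.*

Indeed, let $\tau$ be the signed distance to the midline of the strip. Then $\psi=\cos(\sqrt\mu\,\tau)$ is positive on $\overline D$, because $\sqrt{80}/8<\pi/2$. The quotient $w/\psi$ is a supersolution of $\Delta+2\nabla\log\psi\cdot\nabla$, so Hopf's strong maximum principle applies.

**Local Schauder estimate** [3, Corollaries 6.3 and 6.7, Lemma 6.18]. *Let $w\in C^2(\Omega)\cap C(\overline\Omega)$ vanish on $\partial\Omega$, with $(\Delta+\mu)w\in C^1(\overline\Omega)$. Then $w$ is $C^2$ up to the boundary away from the four corners. At points at distance at least $\frac14$ from the corners,*
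$$|\nabla w|+|\nabla^2w|\le C\left(\|w\|_{C^0(\overline\Omega)}+\|(\Delta+\mu)w\|_{C^1(\overline\Omega)}\right).$$

The constant is independent of $N$ and $\eta$, since the estimate is local and the sides of $\Omega$ are uniformly $C^3$.

## 3. One barrier

### The eigenvalue

For $\ell\ge1$, the eigenvalue $4\pi^2(1+\ell^{-2})$ of an $\ell\times1$ rectangle is simple unless $\sqrt{3\ell^2+4}$ is an integer. This square root is $\sqrt3$-Lipschitz in $\ell$, so by (H) it is not an integer for $\ell\in[N,N+\eta]$. Hence the index of the eigenvalue is constant on that interval. Since $\Omega$ lies between rectangles of lengths $N$ and $N+\eta$, domain monotonicity gives
$$\mu=4\pi^2(1+L^{-2})\quad\text{for some }L\in[N,N+\eta].$$
Put $\omega=\sqrt{\mu-\pi^2}$, and put $\omega_k=\sqrt{k^2\pi^2-\mu}$ for $k\ge3$. Then
$$\omega N=\pi\sqrt{3N^2+4N^2/L^2}=\theta+O(\eta),\qquad|\sin\omega N|\ge\delta/2,\qquad\omega_k\ge k. \tag{2}$$

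### Two model functions

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ for $x\le0$ and $\chi=0$ for $x\ge\frac14$. Put
$$\xi=x-\eta\phi(y)\chi(x).$$
Then $\|\xi-x\|_{C^3}\le C\eta$, and $(x,y)\mapsto(\xi,y)$ is a $C^3$ diffeomorphism of $\overline\Omega$ onto $[0,N]\times[0,1]$. Define
$$f_\ell(x)=\frac{\ell}{4\pi^2}\sin\frac{2\pi(x-N)}{\ell},\qquad u=f_L(x)\sin2\pi y,\qquad U=f_N(\xi)\sin2\pi y .$$
The function $u$ solves $(\Delta+\mu)u=0$, and the function $U$ vanishes on $\partial\Omega$.

Both $\partial_xf_\ell$ and $\partial_\ell f_\ell$ are bounded in $C^3[-\eta,N]$, uniformly for $\ell\ge N\ge1$. Therefore $\|U-u\|_{C^3}\le C\eta$. This bound, and direct evaluation at $x=0$, give
$$\|(\Delta+\mu)U\|_{C^1}\le C\eta,\qquad U(0,y)=-\frac{\eta}{2\pi}\phi(y)\sin2\pi y+O(\eta^3). \tag{3}$$

**Lemma 1.** *The eigenvalue $\mu$ is simple, and $v$ can be normalized so that $|v-U|\le C\eta$ in $\Omega$. With this normalization, and for $N$ large, $\beta:=-v(\frac N2,\frac12)/\eta$ satisfies* (1).

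*Proof.* The coefficients $v_k(x)=2\int_0^1v(x,y)\sin k\pi y\,dy$ are continuous on $[0,N]$. They solve $v_k''+(\mu-k^2\pi^2)v_k=0$ with $v_k(N)=0$. So for some $a\in\mathbb R$ and all $0<x\le N$,
$$v=au+v_1(0)\frac{\sin\omega(N-x)}{\sin\omega N}\sin\pi y+\sum_{k\ge3}v_k(0)\frac{\sinh\omega_k(N-x)}{\sinh\omega_kN}\sin k\pi y. \tag{4}$$
By (2), the quotient of hyperbolic sines is at most $e^{-kx}$. Put
$$z=v-aU,\qquad B=|a|\eta+\max_y|v(0,y)| .$$
Then $z=0$ on $\partial\Omega$, and $|(\Delta+\mu)z|\le CB$ by (3). From (2), (4) and $|U-u|\le C\eta$ we get
$$|z|\le CB\qquad\text{for }x\ge\tfrac18. \tag{5}$$

On $D=\Omega\cap\{x<\frac18\}$ we use the barrier $b=\tau-4\tau^2$, where $\tau=x+\eta\in[0,\frac15]$. It satisfies
$$\tau/5\le b\le\min\left(\tau,\tfrac1{16}\right),\qquad(\Delta+\mu)b\le-8+\tfrac{80}{16}=-3 .$$
For a large constant $C'$, the functions $C'Bb\pm z$ are therefore supersolutions of $\Delta+\mu$ in $D$, and by (5) they are nonnegative on $\partial D$. The maximum principle gives
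$$|z|\le CB\,(x+\eta)\qquad\text{for }x\le\tfrac18. \tag{6}$$

Set $x=0$ in (6). Since $|U(0,y)|\le\eta$, we obtain $B\le2|a|\eta+C\eta B$, and hence
$$B\le4|a|\eta .$$
If $a=0$, then (5) and (6) force $v=0$. Thus the linear map $v\mapsto a$ is injective on the eigenspace, and $\mu$ is simple. Normalize $v$ so that $a=1$. Then (5) and (6) give $|z|\le C\eta$ in $\Omega$ and $|z(0,y)|\le C\eta^2$.

The last bound and (3) give $v_1(0)=-\eta I/\pi+O(\eta^2)$, and $|v_k(0)|\le C\eta$ for all $k$. Since $u$ vanishes at the centre, (4) yields
$$v\left(\tfrac N2,\tfrac12\right)=\frac{-\eta I/\pi+O(\eta^2)}{2\cos(\omega N/2)}+O(\eta e^{-N}).$$
Now (1) follows from (2), because $\delta/2\le|\cos(\theta/2)|\le1$ and $\delta\le|I|\le1$. ∎

## 4. One division

We keep the normalization of Lemma 1 and write $z=v-U$. Consider the cross
$$K=\left\{(x,y)\in\overline\Omega:\ \min(|X|,|Y|)\le\tfrac14\right\}.$$
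It lies at distance at least $\frac14$ from the corners of $\Omega$. So Lemma 1, (3) and the Schauder estimate give
$$\|z\|_{C^2(K)}\le C\eta. \tag{7}$$

Define
$$q(\tau)=\frac{\sin2\pi\tau}{\pi(1-2\tau)},\qquad\rho=q(\xi/N)\,q(y).$$
The function $q(\tau)$ is $\tau(1-\tau)$ times a smooth positive function on $[0,1]$, and $q(\frac12)=1$. Hence $\rho>0$ in $\Omega$, and $\rho=1$ at the centre. On $K\cap\partial\Omega$ we have $\rho=0$ and $\nabla\rho\ne0$. By construction,
$$U=\rho\,\left(\xi-\tfrac N2\right)Y .$$

**Lemma 2.** *On $K$ we have $v=\rho\,(XY-E)$, where $E\in C^1(K)$, $E(\frac N2,\frac12)=\eta\beta$, and*
$$|E|+|\nabla E|\le C\eta\,\frac{1+|X|}{S}\le C\eta(1+|X|). \tag{8}$$

*Proof.* Take $E=\eta\phi\chi Y-z/\rho$. The factorization and the value at the centre are immediate. Put $d=\min(\xi,N-\xi)$. We first show that $E\in C^1(K)$ and
$$|E|+|\nabla E|\le C\eta\,\frac N{1+d}. \tag{9}$$
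Since $N/(1+d)\ge\frac23$, the term $\eta\phi\chi Y$ satisfies this bound. To treat $z/\rho$ we use the coordinates $(\xi,y)$, in which (7) still holds.

On the horizontal bar $|Y|\le\frac14$, we have
$$\frac z\rho=A\,N\left(\frac z\xi+\frac z{N-\xi}\right)\quad\text{with }\|A\|_{C^1}\le C.$$
Since $z$ vanishes at $\xi=0$,
$$\frac{z(\xi,y)}{\xi}=\int_0^1z_\xi(\tau\xi,y)\,d\tau .$$
By (7), this function is $C^1$ up to $\xi=0$, with norm $O(\eta)$. For $\xi\ge1$, the quotient rule bounds it and its gradient by $C\eta/\xi$. So both are $O(\eta/(1+\xi))$ on the whole bar. The same argument applies to $z/(N-\xi)$, which proves (9) on this bar.

On the vertical bar $|X|\le\frac14$, we have $\xi/N\in[\frac14,\frac34]$, so
$$\frac z\rho=\tilde A\left(\frac zy+\frac z{1-y}\right)\quad\text{with }\|\tilde A\|_{C^1}\le C.$$
The same integral formula, in the variable $y$, shows that this is $O(\eta)$ in $C^1$. This proves (9).

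Finally, $S\le C(1+\min(|X|,d))$, because $\sin(2\pi x/N)$ vanishes at $x=0,\frac N2,N$. Also $N\le C(1+\max(|X|,d))$, because $|X|+d\ge\frac N2-\eta$. Multiplying these gives $NS\le C(1+|X|)(1+d)$. So (9) implies (8). ∎

## 5. Proof of the theorem

Put
$$F=XY-E,\qquad\Gamma=\{P\in K:F(P)=0\},\qquad r=\sqrt{X^2+Y^2}=\sqrt{s^2+t^2}.$$

**Step 1. There are no zeros outside the cross.** On the edges $\min(|X|,|Y|)=\frac14$ of $K$, we have
$$|XY|\ge\frac{|X|}4\ge\frac{1+|X|}{20}>|E|$$
by (8). So $F$ has the sign of $XY$ on these edges. Each of the four components of $\Omega\setminus K$ is bounded by such edges and by $\partial\Omega$, and lies in a horizontal strip of width $\frac14$. By the maximum principle, $v$ has the strict sign of $XY$ throughout each component. Hence the zero set of $v$ in $\Omega$ is $\Gamma\cap\Omega$.

**Step 2. $\Gamma$ is close to a hyperbola.** On $K$ we have $|E-\eta\beta|\le C\eta r$. For $r\le\frac14$ this follows from the bound on $\nabla E$ in (8), and for $r\ge\frac14$ from the bounds on $E$ and $\beta$.

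Put $H=\sqrt{t^2+2|\beta|\eta}$. Since $s^2-t^2=2\sigma XY$, on $\Gamma$ we have
$$|s^2-H^2|=2|E-\eta\beta|\le C\eta r .$$
Dividing by $|s|+H\ge r$ gives
$$|s|=H+O(\eta)\qquad\text{on }\Gamma. \tag{10}$$

By (1), $H\ge c\sqrt\eta$, so $|s|=H(1+O(\sqrt\eta))$. Thus on $\Gamma$,
$$|s|\ge c\sqrt\eta,\qquad|t|\le(1+C\sqrt\eta)|s|,\qquad|\nabla E|\le C\eta(1+r)\le C\sqrt\eta\,|s|. \tag{11}$$
Since $F=\sigma(s^2-t^2)/2-E$, it follows that on $\Gamma$,
$$|F_s|\ge(1-C\sqrt\eta)|s|>0,\qquad|F_t|\le(1+C\sqrt\eta)|s|. \tag{12}$$

**Step 3. $\Gamma$ meets the boundary at four points, orthogonally.** The set $K\cap\partial\Omega$ consists of four arcs, one in each side of $\Omega$. By Step 1, $F$ has opposite signs at the two ends of each arc. By (8), the derivative of $F$ along the arc is:

- $Y+O(\eta)$ on the top and bottom arcs, parametrized by $x$, where $|Y|=\frac12$;
- $X+O(\eta|X|)$ on the left and right arcs, parametrized by $y$, where $|X|\ge\frac12$.

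These derivatives do not vanish. So each arc contains exactly one point $P$ of $\Gamma$, and $\Gamma$ is transversal to $\partial\Omega$ there.

Both $\rho$ and $F$ are $C^1$ and vanish at $P$. Hence, for $P+\zeta\in\overline\Omega$,
$$v(P+\zeta)=(\nabla\rho(P)\cdot\zeta)\,(\nabla F(P)\cdot\zeta)+o(|\zeta|^2).$$
Since $v$ is $C^2$ up to the boundary near $P$, this is its Taylor expansion. Therefore
$$2\,\nabla\rho(P)\cdot\nabla F(P)=\Delta v(P)=-\mu v(P)=0 .$$
The nonzero vectors $\nabla\rho(P)$ and $\nabla F(P)$ are normal to $\partial\Omega$ and $\Gamma$ respectively, so the intersection is orthogonal.

**Step 4. $\Gamma$ consists of two graphs.** By Steps 1–3 and the implicit function theorem, $\Gamma$ is a compact one-dimensional $C^1$ manifold whose boundary consists of these four points. Inside $\Omega$ it is smooth, because there $v$ is smooth and $\nabla v=\rho\nabla F\neq0$ on $\Gamma$. In particular, $\Gamma$ is the closure of $\Gamma\cap\Omega$, so $\Gamma=Z$. This proves (e), and (c) follows from $XY=E$ and (8).

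Since $F_s\ne0$ on $\Gamma$, the function $t$ has no critical point on $\Gamma$. So $\Gamma$ contains no closed curve. It therefore consists of two arcs, each a graph over an interval of the $t$-axis.

The four open quadrants of the $(s,t)$-plane are the sectors $\pm X>|Y|$ and $\pm Y>|X|$. Each contains exactly one of the four endpoints. Since $s\ne0$ on $\Gamma$, one arc lies in $s>0$, the other lies in $s<0$, and both cross $t=0$. Now (10) and (12) give (a).

By (10), $|s|\ge\sqrt{2|\beta|\eta}-C\eta$ on both arcs, while $\gamma_\pm(0)=\pm\sqrt{2|\beta|\eta}+O(\eta)$. This gives the distance and the strip in (b). Two disjoint cross-cuts divide a Jordan domain into three components, which completes (b).

**Step 5. The slopes of the arms.** Cutting at $t=0$ gives four arcs, one in the closure of each sector. On the two arcs with $|X|\ge|Y|$, we have $0<|s|\le\sqrt2\,|X|$. By (11), (8) and $Y=E/X$,
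$$|F_y|=|X-E_y|\ge\frac{|X|}2,\qquad|F_x|\le\frac{|E|}{|X|}+|E_x|\le\frac{C\eta(1+|X|)^2}{|X|\,S}.$$
So $x$ is strictly monotone along each of these arcs. Each is therefore a graph $y=h(x)$, and $h'=-F_x/F_y$ satisfies the bound in (d).

On the other two arcs we have $|X|\le|Y|\le\frac12$. The same argument gives $|F_x|\ge|Y|/2>0$ and $|F_y|\le C\eta/|Y|$. So these arcs are graphs $x=g(y)$ with $|g'|\le C\eta/Y^2$. This proves (d), and the theorem. ∎

## 6. Remarks

1. The assumptions $N>N_0$ and $|I|\ge\delta$ were used only to bound $|\beta|$ from below. So (a)–(e) hold for every $N\ge1$ with $|\sin\theta|\ge\delta$, provided the number $\beta$ defined in Lemma 1 is bounded away from zero. The constants then also depend on that bound. This recovers the extension to all aspect ratios in [2, Remark 1.6].

2. The strip in (b) has direction $(1,-\sigma)$, and by (1), $\sigma$ is the sign of $I\cos(\theta/2)$. Our leading term for $v_1(0)$ has the opposite sign to the one printed in [2, Proposition 1.2]. This does not affect the two main theorems of [2], which use only $|v_1(0)|$.
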